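\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{A Converse to Frobenius' Theta Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a hyperelliptic Jacobian of dimension $g$, Frobenius' theta formula gives a linear relation among the squares of $g+2$ theta functions. Fiorentino and Salvati Manni suggested that this one relation might characterize hyperelliptic Jacobians. The relation is equivalent to Grushevsky's cubic equations at the origin, for which Grushevsky had made the same suggestion in 2004. We prove the characterization in every dimension $g\geq4$ for principally polarized abelian varieties whose Hodge ring is generated by the polarization. More generally, on such a variety any relation among at most $g+2$ squares with essentially independent characteristics forces the variety to be a hyperelliptic Jacobian. The proof uses the integrality of the twisted Chern character of a spinor sheaf. We also show that without the assumption on the Hodge ring the characterization fails in every dimension $g\geq7$, even for irreducible principally polarized abelian varieties.
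\end{abstract}

\noindent\emph{Mathematics Subject Classification:} 14H42; 14K25; 14H40; 14C30

\section{Introduction}

Let $\HH_g$ be the Siegel upper half-space of degree $g$. To $\tau\in\HH_g$ we attach the lattice $\Lambda=\ZZ^g+\tau\ZZ^g$ and the principally polarized abelian variety (ppav) $X=X_\tau=\CC^g/\Lambda$, and we write $\ell\in H^2(X,\ZZ)$ for the class of the polarization. We say that $X$ is \emph{irreducible} if it does not split as a product of ppavs, and \emph{Hodge general} if every rational Hodge class on $X$ is a polynomial in $\ell$. A Hodge general ppav is irreducible. The period matrices that are not Hodge general form a countable union of proper analytic subsets of $\HH_g$, the \emph{Hodge loci}. The Jacobian of a very general hyperelliptic curve is Hodge general, since the monodromy group has finite index in $\Sp(2g,\ZZ)$ (cf.~\cite{AC}). So is every ppav of odd dimension with endomorphism ring $\ZZ$ (cf.~\cite{Ri}).

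A \emph{characteristic} is a pair $m=[\ep,\de]$ of vectors in $\ZZ^g$. It determines the half period $a_m=(\tau\ep+\de)/2$ and the theta function
\[
\theta[m](\tau,z)=\sum_{p\in\ZZ^g+\ep/2}\exp\pi\ii\big(\langle p,\tau p\rangle+\langle p,2z+\de\rangle\big),
\]
where $\langle\cdot,\cdot\rangle$ is the standard bilinear form. Up to sign this function depends only on $m$ modulo $2$, and we usually regard $m$ as an element of $\ZZ_2^{2g}$, with $\ZZ_2=\ZZ/2\ZZ$. We drop $\tau$ when it is fixed, we set $\theta=\theta[0]$, and we call $D_m\subset X$ the divisor of $\theta[m]$. The characteristic $m$ is \emph{even} or \emph{odd} according to the parity of $\langle\ep,\de\rangle$. The characteristics $m_1,\dots,m_n$ are \emph{essentially independent} if the differences $m_j-m_1$, $j>1$, are linearly independent in $\ZZ_2^{2g}$. The second order theta functions form the vector
\[
K(z)=\big(\theta[\sigma,0](2\tau,2z)\big)_{\sigma\in\ZZ_2^g}\in\CC^{2^g}.
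\]
Its entries are a basis of $H^0(X,\cO(2D_0))$. If $X$ is irreducible, they embed the Kummer variety $X/\pm1$ in $\PP^{2^g-1}$ (cf.~\cite{BL}).

Let $e_1,\dots,e_g$ be the standard basis of $\ZZ^g$. We set $e_{g+1}=0$, $s_0=0$, $s_k=e_1+\dots+e_k$, and
\[
\nu_k=[s_k,e_{k+1}],\qquad k=0,\dots,g.
\]
The $g+2$ characteristics $0,\nu_0,\dots,\nu_g$ are even and essentially independent. For a suitable basis of cycles, the period matrix of a hyperelliptic curve satisfies $\theta(0)\neq0$ and
\begin{equation}\label{eq:F}
\theta(0)^2\,\theta(z)^2=\sum_{k=0}^g\theta[\nu_k](0)^2\,\theta[\nu_k](z)^2\qquad\text{for all }z\in\CC^g
\end{equation}
(cf.~\cite[Corollary~7.5]{Mu}). This is the basic case of a family of quartic identities due to Frobenius, and it is the one we shall call \emph{Frobenius' theta formula}.

The known characterizations of hyperelliptic Jacobians along these lines assume much more than \eqref{eq:F}. Mumford \cite{Mu} and Poor \cite{Po} start from the vanishing of all the theta constants that vanish on a hyperelliptic Jacobian, which gives the whole family of quartic identities. Grushevsky \cite{Gr} starts from $2^g$ cubic equations for $K(z)$, required for every $z$. They provide a $g$-dimensional family of multisecants of the Kummer variety, as in Gunning's formula \cite{Gu}. For recent characterizations of a different kind, through the singularities of the theta divisor, we refer to \cite{HJ,MP}.

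In the final remark of \cite{Gr}, Grushevsky suggested that it should be enough to impose his cubics at $z=0$. Fiorentino and Salvati Manni \cite[Section~3]{FSM} related the cubics to \eqref{eq:F} and raised the question whether \eqref{eq:F} implies the hyperelliptic vanishing conditions. They observed that, when $\theta(0)\neq0$, the formula does force $\tau$ to be hyperelliptic for $g=3$ and, by results of M.~Noether and Igusa, for $g=4$. As we shall see, the two problems concern the same condition: the Kummer variety has \emph{one} multisecant, through the images of $g+2$ given points of order at most two.

This paper has two aims. The first is to prove that, for Hodge general ppavs of any dimension $g\geq4$, one such multisecant is enough. In fact neither the coefficients nor the particular characteristics in \eqref{eq:F} matter. If at most $g+2$ squares $\theta[m_j]^2$ with essentially independent characteristics are linearly dependent, then there are exactly $g+2$ of them, $X$ is a hyperelliptic Jacobian, and the $m_j$ correspond to Weierstrass points (Theorem~\ref{th:main}). Hence, away from the Hodge loci, \eqref{eq:F} and $\theta(0)\neq0$ imply Grushevsky's equations for all $z$, as well as Mumford's conditions (Corollary~\ref{cor:main}).

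The second aim is to show that irreducibility alone is not enough. For every $g\geq7$ we construct a family of dimension $(g-3)(g-4)/2$ whose very general member is irreducible, satisfies \eqref{eq:F} with $\theta(0)\neq0$, and is not a hyperelliptic Jacobian (Theorem~\ref{th:counter}).

The idea behind the first result is to view a relation $\sum c_j\theta[m_j]^2=0$ as an isotropic section of a quadratic vector bundle. Clifford multiplication by this section gives a complex of twisted sheaves that is exact outside $\bigcap D_{m_j}$. If this intersection had codimension at least three, the kernel of the multiplication would have a non-integral twisted Chern character. So the intersection has codimension two. This produces a degenerate trisecant, and Krichever's theorem \cite{Kr} applies.

Spinors were applied to hyperelliptic theta functions by van Geemen \cite{vG}, and the complex attached to an isotropic section appears in \cite{PV}. Integrality arguments of the kind we use come from the work on the period-index problem in \cite{dJP,Ho,Kre}. The passage from reducible intersections of theta divisors to trisecants is classical (cf.~\cite{BD}).

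\section{Squares of theta functions}

We need two standard formulas (cf.~\cite{Ig}). For $m=[\ep,\de]$ and any $m'$ there is a constant $\kappa\neq0$, independent of $z$, such that
\begin{equation}\label{eq:shift}
\theta[m'](z+a_m)=\kappa\,e^{-\pi\ii\langle\ep,z\rangle}\,\theta[m+m'](z).
\end{equation}
If $\gamma_m$ is the operator on $\CC^{2^g}$ given by $(\gamma_mx)_\sigma=(-1)^{\langle\sigma,\de\rangle}x_{\sigma+\ep}$, the addition formula reads
\begin{equation}\label{eq:add}
\theta[m](z+w)\,\theta[m](z-w)=\langle K(z),\gamma_mK(w)\rangle .
\end{equation}
The vectors $K(z)$ span $\CC^{2^g}$, and $K(z+a_m)$ is a non-zero multiple of $\gamma_mK(z)$. Therefore the squares $\theta[m_1]^2,\dots,\theta[m_n]^2$ are linearly dependent if and only if the vectors $K(a_{m_1}),\dots,K(a_{m_n})$ are. By \eqref{eq:shift}, this property is preserved when the same characteristic is added to all the $m_j$.

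Grushevsky's cubics, in the form given in \cite[Theorem~3.1]{FSM}, are the entries of the vector
\[
R(x)=\langle x,x\rangle\,x-\sum_{k=0}^g\langle x,\gamma_{\nu_k}x\rangle\,\gamma_{\nu_k}x,\qquad x\in\CC^{2^g}.
\]

\begin{Proposition}\label{pr:equiv}\quad
\begin{enumerate}\itemsep=0pt
\item[$(i)$] Formula \eqref{eq:F} holds if and only if $R(K(0))=0$.
\item[$(ii)$] If $\langle x,x\rangle\neq0$, then $x,\gamma_{\nu_0}x,\dots,\gamma_{\nu_g}x$ are linearly dependent if and only if $R(x)=0$.
\item[$(iii)$] If $\theta(0)\neq0$, then \eqref{eq:F} holds if and only if $\theta^2,\theta[\nu_0]^2,\dots,\theta[\nu_g]^2$ are linearly dependent.
\end{enumerate}
\end{Proposition}

\begin{proof}
By \eqref{eq:add}, the difference of the two sides of \eqref{eq:F} is $\langle K(z),R(K(0))\rangle$. This proves (i).

The number $\langle s_l,e_{k+1}\rangle$ equals $1$ for $k<l$ and $0$ otherwise. Hence the $\gamma_{\nu_k}$ are symmetric involutions that anticommute in pairs. The vectors $\gamma_{\nu_k}x$ are thus mutually orthogonal, each of square $\langle x,x\rangle\neq0$. So they are independent, and $x$ lies in their span exactly when it equals its orthogonal projection onto the span. This is the condition $R(x)=0$, and (ii) follows. For (iii) we take $x=K(0)$, so that $\langle x,x\rangle=\theta(0)^2$.
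\end{proof}

We say that $m_1,\dots,m_n$ are \emph{of Weierstrass type} for $X$ if $X$ is the Jacobian of a hyperelliptic curve $C$ and there are distinct Weierstrass points $p_1,\dots,p_n\in C$ with $a_{m_j}-a_{m_k}=p_j-p_k$ in $X$ for all $j$ and $k$.

\begin{Proposition}\label{pr:weier}
Let $m_1,\dots,m_n$ be of Weierstrass type for $X$. The squares $\theta[m_j]^2$ are linearly dependent if and only if $n\geq g+2$.
\end{Proposition}

\begin{proof}
Embed $C$ in $X$ by $p\mapsto p-p_1$. The Kummer map is given on $C$ by a line bundle of degree $2g$, and it factors through $C/\pm1=\PP^1$. Its image therefore lies in a $\PP^g$, and any $g+2$ of the vectors $K(p_j-p_1)$ are dependent.

Now let $n\leq g+1$. We can identify $X$ with $\Pic^{g-2}(C)$ in such a way that
\[
D_{m_j}=\{M\colon h^0(M(p_j))>0\}\qquad\text{for all }j.
\]
Fix $k$, and let $F$ be a sum of $g$ distinct Weierstrass points that includes all the $p_j$ with $j\neq k$, but not $p_k$. Then $h^0(F)=1$, and $M=\omega_C(-F)$ satisfies $h^0(M(p_j))=h^0(F-p_j)$. So $M$ lies on $D_{m_j}$ exactly for $j\neq k$, and $\theta[m_k]^2$ cannot occur in a relation.
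\end{proof}

\section{Spinor sheaves}

We set $\widetilde X=\CC^g/2\Lambda$ and $G=\Lambda/2\Lambda$, so that $\pi\colon\widetilde X\to X$ is an \'etale cover with group $G$. We always identify $H^*(\widetilde X,\QQ)$ with $H^*(X,\QQ)$ by means of $\pi^*$. This identification respects Hodge classes. We view classes in $H^2(X,\ZZ)$ as alternating forms on $\Lambda$.

Let $\widetilde G$ be a central extension of $G$ by $\{\pm1\}$. Its commutator has the form $(-1)^{\beta}$, where $\beta$ is an alternating form on $G$ with values in $\ZZ_2$. The group $\widetilde G$ acts on $\widetilde X$ through $G$. By a \emph{twisted sheaf} we mean a $\widetilde G$-equivariant coherent sheaf on $\widetilde X$ on which the central element $-1$ acts as multiplication by $-1$. The following integrality property is known (cf.~\cite{Ho}), and we include a direct proof.

\begin{Proposition}\label{pr:int}
There is a class $b\in H^2(X,\ZZ)$, congruent to $\beta$ modulo $2$, such that
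\[
e^{b/2}\ch(\mathcal F)\in H^*(X,\ZZ)
\]
for every twisted sheaf $\mathcal F$.
\end{Proposition}

\begin{proof}
Choose a basis $\lambda_1,\dots,\lambda_{2g}$ of $\Lambda$ and lifts $t_i\in\widetilde G$ of the classes of the $\lambda_i$. For $\lambda=\sum k_i\lambda_i$ put $t(\lambda)=t_1^{k_1}\cdots t_{2g}^{k_{2g}}$. Reordering the factors gives
\[
t(\lambda)\,t(\mu)=(-1)^{\phi(\lambda,\mu)}\,t(\lambda+\mu),
\]
where $\phi$ is an integral bilinear form with $\phi(\lambda,\mu)-\phi(\mu,\lambda)\equiv\beta(\lambda,\mu)$ modulo $2$. We extend $\phi$ to a real bilinear form on $\CC^g$. The group $\Lambda\times_G\widetilde G$ consists of the pairs $(\lambda,\pm t(\lambda))$, and it acts on $\CC^g\times\CC$ by
\[
(\lambda,\pm t(\lambda))\cdot(z,w)=\big(z+\lambda,\ \pm e^{\pi\ii\phi(\lambda,z)}w\big).
\]
The quotient by the normal subgroup $2\Lambda\times\{1\}$ is a $\widetilde G$-equivariant topological line bundle $N$ on $\widetilde X$, on which $-1$ acts as $-1$. Its square descends to the line bundle on $X$ with factor of automorphy $e^{2\pi\ii\phi(\lambda,z)}$. Let $b$ be the first Chern class of the latter. Up to sign it is the form $\phi(\lambda,\mu)-\phi(\mu,\lambda)$, so $b\equiv\beta$, and $\ch(N)=e^{b/2}$.

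If $\mathcal F$ is locally free, then $\mathcal F\otimes N$ is $G$-equivariant and descends to a topological vector bundle on $X$. On a product of circles every vector bundle has integral Chern character, so the claim holds for $\mathcal F$. An arbitrary twisted sheaf has a finite equivariant locally free resolution. The summands on which $-1$ acts as $-1$ form a resolution by locally free twisted sheaves, and the claim follows by additivity.
\end{proof}

We shall test this integrality on a real subtorus that does not see the powers $\ell^k$ with $k\geq3$.

\begin{Proposition}\label{pr:torus}
Let $r\geq3$ and $2r\leq g+2$. Let $b\in H^2(X,\ZZ)$ be a class whose reduction $\beta$ modulo $2$ has rank $2r$. Then there is a real subtorus $T\subset X$ of dimension $2r$ such that
\[
\ell^3|_T=0,\qquad \int_T\frac{b^r}{r!}\ \text{ is odd},\qquad \int_T\frac{\ell\, b^{r-1}}{(r-1)!}\ \text{ is even}.
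\]
\end{Proposition}

\begin{proof}
The coefficients of $b^k/k!$ are Pfaffians of $b$. So this class is integral, and its reduction $\beta^{[k]}$ modulo $2$ depends only on $\beta$. Let $V=H^1(X,\ZZ_2)$, and let $U\subset V$ be the subspace of dimension $2r$ with $\beta\in\bigwedge^2U$. The rule
\[
x\wedge y\wedge\beta^{[r-1]}=\{x,y\}\,\beta^{[r]}
\]
defines a non-degenerate alternating form $\{\cdot,\cdot\}$ on $U$, as one sees by writing $\beta$ in normal form.

The polarization makes $V$ a symplectic space. In a symplectic basis adapted to the subspace $U$, the reduction of $\ell$ is
\[
\bar\ell=\sum_{i=1}^px_i\wedge y_i+\sum_{k=1}^{2s}u_k\wedge w_k+\sum_{j=1}^qx'_j\wedge y'_j,
\]
where the $x_i$, $y_i$ and $u_k$ span $U$. We have $p+s=r$ and $p+2s+q=g$, hence
\[
q=g-2r+p\geq p-2.
\]
We claim that there is a projection $\rho\colon V\to U$ such that
\begin{equation}\label{eq:rho}
\rho(\bar\ell)\ \text{has rank at most }4\qquad\text{and}\qquad\rho(\bar\ell)\wedge\beta^{[r-1]}=0 .
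\end{equation}
The values of $\rho$ on the $w_k$, $x'_j$, $y'_j$ can be chosen freely, and they will be zero unless otherwise stated.

Suppose that $p\geq3$. Two of the elements $\{x_i,y_i\}\in\ZZ_2$ coincide, say those with $i=1,2$. We put $\rho(x'_j)=x_{j+2}$ and $\rho(y'_j)=y_{j+2}$ for $j\leq p-2$. Then $\rho(\bar\ell)=x_1\wedge y_1+x_2\wedge y_2$, and \eqref{eq:rho} holds.

Suppose that $p\leq2$. The span $U_0$ of the $u_k$ is then non-zero, because $r\geq3$. By choosing the $\rho(w_k)$ we can make $\rho(\bar\ell)$ equal to any element of $\sum x_i\wedge y_i+U_0\wedge U$. In particular we can obtain
\[
\rho(\bar\ell)=\sum_{i=1}^p(x_i+v_i)\wedge(y_i+v'_i)
\]
with arbitrary $v_i,v'_i\in U_0$. This has rank at most $4$, and we need the function $\sum\{x_i+v_i,y_i+v'_i\}$ to take the value $0$. For $p=0$ there is nothing to prove. For $p>0$ the function is not constant, since otherwise $U_0$ would be orthogonal, for $\{\cdot,\cdot\}$, to all the $x_i$ and $y_i$ and to itself. This proves the claim.

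Let $\bar T\subset\Lambda/2\Lambda$ be the annihilator of $\ker\rho$. The restriction map $V\to\bar T^*$ can be identified with $\rho$. Thus $\bar T$ has dimension $2r$, the form $\bar\ell$ has rank at most $4$ on $\bar T$, and on $\bar T$ we have $\beta^{[r]}\neq0$ and $\bar\ell\wedge\beta^{[r-1]}=0$. Choose a symplectic basis of $\Lambda/2\Lambda$ such that $\bar T$ is spanned by a part of it. This part contains at most two hyperbolic pairs. Since $\Sp(2g,\ZZ)\to\Sp(2g,\ZZ_2)$ is onto, the basis lifts to a symplectic basis of $\Lambda$. The corresponding part of the lifted basis spans a real subtorus $T$ on which $\ell$ has rank at most $4$. This torus has the three required properties.
\end{proof}

We can now prove the key statement.

\begin{Theorem}\label{th:base}
Let $X$ be a Hodge general ppav of dimension $g\geq4$. Let $m_1,\dots,m_n$ be essentially independent characteristics with $n\leq g+2$, and suppose that
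\[
\sum_{j=1}^nc_j\,\theta[m_j]^2=0
\]
with all $c_j\neq0$. Then $Z=D_{m_1}\cap\dots\cap D_{m_n}$ has a component of codimension at most $2$ in $X$.
\end{Theorem}

\begin{proof}
Put $r=\lfloor g/2\rfloor+1$, so that $r\geq3$ and $2r\leq g+2\leq2r+1$. We extend the given characteristics to an essentially independent sequence $m_1,\dots,m_{2r+1}$, and we set $c_j=0$ for $j>n$. Let $m_0=m_1+\dots+m_{2r+1}$, and let $L=\pi^*\cO_X(D_{m_0})$ with its natural $G$-action. With our conventions, $c_1(L)=\ell$.

Under translation by $\lambda\in\Lambda$, the quotient $\theta[m_j]/\theta[m_0]$ is multiplied by a sign $\chi_j(\lambda)$. Here $\chi_j$ is the character of $G$ given by the symplectic pairing with $m_j-m_0$. Hence $f_j=\sqrt{c_j}\,\theta[m_j]$ is a section of $L$ on which $G$ acts through $\chi_j$, and $\sum f_j^2=0$. We have $\chi_1\cdots\chi_{2r+1}=1$. By essential independence, this is the only relation among the $\chi_j$. Therefore
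\[
\lambda\longmapsto I(\lambda)=\{j\colon\chi_j(\lambda)=-1\}
\]
maps $G$ onto the group of subsets of $\{1,\dots,2r+1\}$ of even cardinality.

Let $S$ be a spinor space of dimension $2^r$, with pairwise anticommuting involutions $\Gamma_1,\dots,\Gamma_{2r+1}$. For a subset $I$ let $\Gamma_I$ be the ordered product of the $\Gamma_j$ with $j\in I$. If $I$ and $J$ are even, then
\begin{equation}\label{eq:comm}
\Gamma_I\Gamma_j\Gamma_I^{-1}=(-1)^{\#(I\cap\{j\})}\,\Gamma_j,\qquad
\Gamma_I\Gamma_J=(-1)^{\#(I\cap J)}\,\Gamma_J\Gamma_I .
\end{equation}
The pairs $(\lambda,\pm\Gamma_{I(\lambda)})$ with $\lambda\in G$ form a central extension $\widetilde G$ of $G$, for which
\[
\beta(\lambda,\mu)=\#\big(I(\lambda)\cap I(\mu)\big)\bmod2 .
\]
On the even subsets of a set of odd cardinality the intersection form is non-degenerate. So $\beta$ has rank $2r$.

The group $\widetilde G$ acts on $S$, and $\mathcal S=S\otimes\cO_{\widetilde X}$ is a twisted sheaf with $\ch(\mathcal S)=2^r$. Consider the map
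\[
\Phi=\sum_jf_j\,\Gamma_j\colon\ \mathcal S\longrightarrow\mathcal S\otimes L .
\]
It is equivariant, because by \eqref{eq:comm} the factors $f_j$ and $\Gamma_j$ transform by the same sign. Moreover
\[
\Phi^2=\sum_jf_j^2=0,\qquad \Phi\,\Gamma_j+\Gamma_j\,\Phi=2f_j .
\]
Let $\mathcal K=\ker\Phi$. The first identity gives an exact sequence of twisted sheaves
\[
0\longrightarrow\mathcal K\longrightarrow\mathcal S\xrightarrow{\ \Phi\ }\mathcal K\otimes L\longrightarrow\mathcal Q\longrightarrow0 .
\]
The second shows that every $f_j$ annihilates $\mathcal Q$, so $\mathcal Q$ is supported on $\pi^{-1}(Z)$. From the sequence we obtain
\begin{equation}\label{eq:ch}
\big(1+e^{\ell}\big)\ch(\mathcal K)=2^r+\ch(\mathcal Q).
\end{equation}

Assume that $Z$ is empty or has codimension at least $3$. Then $\ch(\mathcal Q)$ is a sum of Hodge classes of degree at least $6$. As $X$ is Hodge general, it is divisible by $\ell^3$. Take $b$ as in Proposition~\ref{pr:int} and $T$ as in Proposition~\ref{pr:torus}. The class $\ch(\mathcal Q)$ vanishes on $T$. Since $1/(1+e^t)=\frac12-\frac t4+O(t^3)$, equation \eqref{eq:ch} gives
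\[
\ch(\mathcal K)|_T=\big(2^{r-1}-2^{r-2}\ell\big)|_T .
\]
Consequently
\[
\int_Te^{b/2}\ch(\mathcal K)=\frac12\int_T\frac{b^r}{r!}-\frac12\int_T\frac{\ell\,b^{r-1}}{(r-1)!}\ \in\ \frac12+\ZZ .
\]
This contradicts Proposition~\ref{pr:int}.
\end{proof}

\section{Characterization of hyperelliptic Jacobians}

We shall use two known results. The first is the case of Welters' trisecant conjecture in which two of the three points coincide. It is due to Krichever \cite{Kr}; an algebro-geometric proof is given in \cite{ACP}.

\begin{Theorem}\label{th:Kr}
Let $X$ be an irreducible ppav, and let $u,u'\in X$ satisfy $2u\neq0$ and $u'\neq\pm u$. If the line through $K(u)$ and $K(u')$ is tangent to the Kummer variety at $K(u)$, then $X$ is the Jacobian of a smooth curve.
\end{Theorem}

The second is due to Debarre \cite{De}. As usual, $W_d\subset\Pic^d(C)$ is the locus of effective classes.

\begin{Theorem}\label{th:De}
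In the Jacobian of a smooth curve of genus $g$, every subvariety of class $\ell^{g-d}/(g-d)!$ is a translate of $W_d$ or of $-W_d$.
\end{Theorem}

Our main result is the following.

\begin{Theorem}\label{th:main}
Let $X$ be a Hodge general ppav of dimension $g\geq4$, and let $m_1,\dots,m_n$ be essentially independent characteristics with $n\leq g+2$. The squares $\theta[m_1]^2,\dots,\theta[m_n]^2$ are linearly dependent if and only if $n=g+2$, $X$ is the Jacobian of a hyperelliptic curve, and $m_1,\dots,m_n$ are of Weierstrass type. In this case the relation is unique up to a scalar.
\end{Theorem}

\begin{proof}
By Proposition~\ref{pr:weier}, it is enough to show that the characteristics that actually occur in a non-trivial relation are of Weierstrass type. So we assume that $\sum c_j\theta[m_j]^2=0$ with all $c_j\neq0$.

The N\'eron--Severi group of $X$ is $\ZZ\ell$, so the $D_m$ are distinct prime divisors. In particular $n\geq3$, and by Theorem~\ref{th:base} there is an irreducible subvariety
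\[
Y\subset D_{m_1}\cap\dots\cap D_{m_n}
\]
of codimension exactly $2$. The integral class $\ell^2/2$ is not divisible, hence $[Y]=k\,\ell^2/2$ for a positive integer $k$. The scheme $E=D_{m_1}\cap D_{m_2}$ contains $Y$, has class $\ell^2$, and has no embedded components. Thus $k\leq2$.

\emph{The class of $Y$.} If $k=2$, then $E=Y$ as schemes, and $\theta[m_3]$ is a non-zero section of $\mathcal I_E(D_{m_3})$. Consider the Koszul sequence
\[
0\to\cO(D_{m_3}-D_{m_1}-D_{m_2})\to\cO(D_{m_3}-D_{m_1})\oplus\cO(D_{m_3}-D_{m_2})\to\mathcal I_E(D_{m_3})\to0 .
\]
The middle term is a sum of non-trivial torsion line bundles and has no sections. The left term is the inverse of an ample line bundle and has no $H^1$. This is a contradiction, so $[Y]=\ell^2/2$.

Let $a=a_{m_2}-a_{m_1}$ and $a'=a_{m_3}-a_{m_1}$. These are distinct points of order two. Translation by $a$ preserves $E$. It does not preserve $Y$: otherwise $[Y]$ would be the pull-back of an integral class on $X/\{0,a\}$, whereas $\ell^2/2$ is not integral on the lattice $\Lambda+\ZZ a$. Comparing classes, we see that $E$ is the reduced union of $Y$ and $Y+a$. It is therefore contained, as a scheme, in the union of $D_{m_3}$ and its translate by $a$.

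\emph{A degenerate trisecant.} Choose $u$ with $2u=a$ and put $u'=u+a'$. After a translation of $X$, the scheme $E$ is defined by $\theta(z+u)=\theta(z-u)=0$. The inclusion just obtained says that
\[
\theta(z+u')\,\theta(z-u')=\langle K(z),K(u')\rangle
\]
is a section of $\mathcal I_E(2D_0)$. This sheaf has the Koszul resolution
\[
0\to\cO_X\to t_u^*\cO(D_0)\oplus t_{-u}^*\cO(D_0)\to\mathcal I_E(2D_0)\to0,
\]
where $t_u$ is the translation by $u$. It follows that $h^0(\mathcal I_E(2D_0))=g+1$.

By \eqref{eq:add} and its first derivatives with respect to $w$, the $g+1$ sections
\[
\langle K(z),K(u)\rangle,\qquad\langle K(z),\partial_iK(u)\rangle,\quad i=1,\dots,g,
\]
of $\cO(2D_0)$ vanish on $E$. They are independent, because $2u\neq0$ and so the Kummer map is an immersion at $u$. Hence they are a basis of $H^0(\mathcal I_E(2D_0))$, and $K(u')$ lies in the projective tangent space to the Kummer variety at $K(u)$. We have $u'\neq\pm u$, since $a'\neq0$ and $a'\neq a$. By Theorem~\ref{th:Kr}, $X$ is the Jacobian of a smooth curve $C$.

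\emph{The curve is hyperelliptic.} We go back to the original position of the $D_{m_j}$. They are symmetric, so we are free to replace $Y$ by $-Y$. By Theorem~\ref{th:De} we can then identify $X$ with $\Pic^{g-2}(C)$ in such a way that $Y=W_{g-2}$. There are distinct line bundles $\xi_j$ of degree $1$ with
\[
D_{m_j}=\{M\colon h^0(M\otimes\xi_j)>0\}.
\]
Since $Y\subset D_{m_j}$, Riemann--Roch gives $h^0(\omega_C\otimes\xi_j^{-1}(-F))>0$ for every effective divisor $F$ of degree $g-2$. Hence $h^0(\omega_C\otimes\xi_j^{-1})\geq g-1$, that is, $h^0(\xi_j)\geq1$. So $\xi_j=\cO_C(p_j)$ for distinct points $p_j\in C$. For $j\neq k$, the difference $p_j-p_k=a_{m_j}-a_{m_k}$ has order two, so $2p_j$ and $2p_k$ are linearly equivalent. Thus $C$ is hyperelliptic and the $p_j$ are Weierstrass points.
\end{proof}

For Hodge general ppavs this answers the questions of \cite{FSM} and \cite{Gr}. An even set $T$ of Weierstrass points of a hyperelliptic curve defines a point of order at most two of the Jacobian, and we write $m_T$ for its characteristic. The symbol $\circ$ denotes the symmetric difference.

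\begin{Corollary}\label{cor:main}
Let $g\geq4$, and let $X_\tau$ be Hodge general with $\theta(0)\neq0$. The following conditions are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$(i)$] Frobenius' theta formula \eqref{eq:F} holds;
\item[$(ii)$] Grushevsky's cubics vanish at $K(0)$;
\item[$(iii)$] Grushevsky's cubics vanish at $K(z)$ for all $z\in\CC^g$;
\item[$(iv)$] $X_\tau$ is a hyperelliptic Jacobian, and $0,\nu_0,\dots,\nu_g$ are of Weierstrass type.
\end{enumerate}
If they hold, and $U$ is the set of Weierstrass points attached to $\nu_0,\dots,\nu_g$, then Mumford's conditions are satisfied:
\[
\theta[m_T](0)\neq0\quad\Longleftrightarrow\quad\#(T\circ U)=g+1 .
\]
\end{Corollary}

\begin{proof}
Clearly (iii) implies (ii). Conditions (i) and (ii) are equivalent by Proposition~\ref{pr:equiv}, and (i) implies (iv) by Theorem~\ref{th:main}. Assume (iv). The points $0,a_{\nu_0},\dots,a_{\nu_g}$ then lie on a translate of the curve. Gunning's multisecant formula \cite{Gu} states that, for any $g+2$ points $A_i$ on such a translate and any $z$, the vectors $K(z+A_i)$ are linearly dependent. Proposition~\ref{pr:equiv}(ii) gives $R(K(z))=0$ wherever $\langle K(z),K(z)\rangle=\theta(0)\theta(2z)$ is non-zero, and (iii) follows by continuity.

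For the last assertion, let $\infty$ be the Weierstrass point attached to the characteristic $0$, and write $D_0=W_{g-1}-\Delta$. The theta characteristic $\Delta$ is not effective, since $\theta(0)\neq0$. We use the description of theta characteristics on a hyperelliptic curve in \cite[Chapter~IIIa, Section~6]{Mu}. It gives $\Delta=\sum_{p\in U'}p-2\infty$ for a set $U'$ of $g+1$ Weierstrass points, which we may take not to contain $\infty$. It also says that $\theta[m_T](0)\neq0$ exactly when $\#(T\circ U')=g+1$, and that $m_{\{p,\infty\}}$ is even exactly when $p\in U'$. As all the $\nu_k$ are even, $U=U'$.
\end{proof}

\begin{Corollary}\label{cor:comp}
Let $g\geq4$, and let $\mathcal F_g\subset\HH_g$ be the locus where \eqref{eq:F} holds and $\theta(0)\neq0$. Then $\mathcal F_g$ has irreducible components of dimension $2g-1$ whose general point is hyperelliptic. Every other irreducible component is contained in a Hodge locus.
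\end{Corollary}

\begin{proof}
Suppose that a component is contained in no Hodge locus. Its very general point is then Hodge general, and so satisfies condition (iv) above. The points that satisfy (iv) and $\theta(0)\neq0$ form a union of components of the hyperelliptic locus, each of dimension $2g-1$. These lie in $\mathcal F_g$ by Propositions~\ref{pr:equiv} and~\ref{pr:weier}, so the given component is the closure of one of them. Such components exist, because a very general hyperelliptic Jacobian is Hodge general.
\end{proof}

\section{Non-hyperelliptic solutions}

We now show that for $g\geq7$ the locus $\mathcal F_g$ has further components, and that they contain irreducible ppavs. The construction starts from the curve of genus $4$
\[
C\colon\ y^2=x^9+1 .
\]
Its Weierstrass points are $\infty$ and the points $p_j=(x_j,0)$, where $x_1,\dots,x_9$ are the roots of $x^9+1$. Let $J$ be its Jacobian, in which we embed $C$ by $p\mapsto p-\infty$. Let $P=(0,1)$. The function $y-1$ has divisor $9P-9\infty$, and $3$ is a gap at $\infty$. Hence
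\[
\eta=3P-3\infty
\]
is a point of order three of $J$. The symplectic group acts transitively on such points. So we can choose a period matrix $\tau'\in\HH_4$ of $J$ for which $\eta$ is represented by the vector $\frac23e_1$, which we also call $\eta$. Let
\[
B=\CC^4/\Lambda_B,\qquad\Lambda_B=\big\{a+\tau'b\colon a,b\in\ZZ^4,\ b_1\in3\ZZ\big\}.
\]
Then $B\to J$ is the \'etale triple cover that trivializes the line bundle $t_\eta^*\cO(D_0)\otimes\cO(-D_0)$.

Let $\mu_j$ be the characteristic of genus $4$ for which
\[
D_{\mu_j}=\{M\in J\colon h^0(M(p_j+2\infty))>0\}.
\]
Since $h^0(p_j+2\infty)=2$, it is even. The divisor $3P+p_j$ contains no fibre of $x$, so it does not move, and $h^0(3P+p_j-\infty)=0$. Therefore
\begin{equation}\label{eq:values}
\theta[\mu_j](\tau',0)=0,\qquad\theta[\mu_j](\tau',\eta)=\theta[\mu_j](\tau',-\eta)\neq0 .
\end{equation}

\begin{Proposition}\label{pr:nine}
There are non-zero constants $c_1,\dots,c_9$ such that
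\[
\sum_{j=1}^9c_j\,\theta[\mu_j](\tau',z+k\eta)\,\theta[\mu_j](\tau',z+l\eta)=0
\]
for all $z\in\CC^4$ and all integers $k$, $l$.
\end{Proposition}

\begin{proof}
The preimage $\widetilde C\subset B$ of $C$ is the \'etale cyclic cover defined by $\eta$. It is given by $w^3=y-1$. The involution $\iota=-1$ of $B$ preserves $\widetilde C$ and lifts the hyperelliptic involution, so $(w\cdot\iota^*w)^3=-x^9$. After multiplying $w$ by a cube root of unity we have $w\cdot\iota^*w=-x^3$. Let $q_j\in\widetilde C$ be the unique point of order two of $B$ above $p_j$. It is fixed by $\iota$. At $q_j$ we thus have $w^2=-x^3$ and $w^3=-1$, whence
\[
w(q_j)=x_j^{-3}.
\]

The restriction of $\cO_J(2D_0)$ to $C$ has degree $8$ and comes from $C/\pm1=\PP^1$, so it is $\cO_C(8\infty)$. The sections of its pull-back to $\widetilde C$ form the space of rational functions
\[
H^0(C,8\infty)\ \oplus\ w\,H^0(C,5\infty+3P)\ \oplus\ w^{-1}H^0(C,11\infty-3P),
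\]
and $\iota$ exchanges the last two summands. The first two summands have dimension $5$, with bases
\[
1,\ x,\ x^2,\ x^3,\ x^4\qquad\text{and}\qquad w,\ wx,\ wx^2,\ w\,\frac{y+1}{x^2},\ w\,\frac{y+1}{x^3}.
\]
The values of these ten functions at $q_j$ are the powers $x_j^i$ with
\[
i=0,\ 1,\ 2,\ 3,\ 4\qquad\text{and}\qquad i=-3,\ -2,\ -1,\ -5,\ -6 .
\]
None of the numbers $i+4$ is divisible by $9$. As the $q_j$ are fixed by $\iota$, it follows that $\sum_jx_j^4\,h(q_j)=0$ for every function $h$ in the above space. Hence the values at $q_1,\dots,q_9$ of all sections of the pull-back of $\cO_J(2D_0)$ to $B$ satisfy one and the same linear relation, with non-zero coefficients.

For fixed $z$, $k$ and $l$, the function
\[
h(u)=\theta(u+z+k\eta)\,\theta(u-z-l\eta)
\]
is such a section, because $\langle b,\eta\rangle\in\ZZ$ when $b_1\in3\ZZ$. Let $n_j=[\ep_j,\de_j]$ be a characteristic whose half period represents $p_j-\infty$. Then $3a_{n_j}$ represents $q_j$, and \eqref{eq:shift} gives
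\[
h(3a_{n_j})=\kappa_j\,e^{-3\pi\ii(k-l)\langle\ep_j,\eta\rangle}\,\theta[n_j](z+k\eta)\,\theta[n_j](z+l\eta),
\]
with $\kappa_j\neq0$ independent of $z$, $k$ and $l$. The exponential equals $1$, since $3\eta=2e_1$. This proves the statement with $n_j$ in place of $\mu_j$. Finally, $\mu_j-n_j$ does not depend on $j$ modulo $2$. We translate $z$ by the corresponding half period and use \eqref{eq:shift} again; the exponential factor that appears is the same for all $j$.
\end{proof}

\begin{Theorem}\label{th:counter}
For every $g\geq7$ there is a family of period matrices in $\HH_g$, of dimension $(g-3)(g-4)/2$, whose very general member satisfies \eqref{eq:F} with $\theta(0)\neq0$ and defines an irreducible ppav that is not a hyperelliptic Jacobian.
\end{Theorem}

\begin{proof}
Let $A$ be the $4\times(g-4)$ matrix whose only non-zero entry is $A_{11}=\frac23$. For $\tau''\in\HH_{g-4}$ we consider
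\[
\tau=\begin{pmatrix}\tau'&A\\A^{t}&\tau''\end{pmatrix}\in\HH_g .
\]

\emph{Frobenius' formula.} Let $m_j$ be the characteristic of genus $g$ obtained from $\mu_j$ by adding zeros. For $k=-1,0,1$, let $\psi_k(z'')$ be the part of the series $\theta(\tau'',z'')$ in which the first summation index is congruent to $k$ modulo $3$. The function $\theta[\mu_j]$ has the period $3\eta=2e_1$. Summing first over the first four indices, we therefore find
\[
\theta[m_j]\big(\tau,(z',z'')\big)=\sum_{k=-1}^1\theta[\mu_j](\tau',z'+k\eta)\,\psi_k(z'').
\]
Proposition~\ref{pr:nine} and \eqref{eq:values} now give
\begin{equation}\label{eq:ninerel}
\sum_{j=1}^9c_j\,\theta[m_j](\tau,z)^2=0,\qquad\theta[m_1](\tau,0)=2\,\theta[\mu_1](\tau',\eta)\,\psi_1(0).
\end{equation}
The number $\psi_1(0)$ is positive when $\tau''$ is purely imaginary. Hence $\theta[m_1](\tau,0)\neq0$ for general $\tau''$.

The characteristics $m_1,\dots,m_9$ are even. Their differences $m_j-m_1$, $j>1$, correspond to the points $p_j-p_1$, so they are linearly independent and any two of them have symplectic pairing $1$. The characteristics $0,\nu_0,\dots,\nu_7$, which are defined because $g\geq7$, have the same properties. By Witt's theorem, some $\gamma\in\Sp(2g,\ZZ)$ carries the first sequence to the second (cf.~\cite[Chapter~V, Section~6]{Ig}). We apply the transformation formula for theta functions to \eqref{eq:ninerel}. At the point $\gamma\cdot\tau$ we obtain that $\theta(0)\neq0$ and that $\theta^2,\theta[\nu_0]^2,\dots,\theta[\nu_7]^2$ are linearly dependent. By Proposition~\ref{pr:equiv}(iii), $\gamma\cdot\tau$ satisfies \eqref{eq:F}. The matrices $\gamma\cdot\tau$ form the required family, and it remains to examine $X_\tau$.

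\emph{Irreducibility.} The lattice of $X_\tau$ meets $\CC^4\times0$ in $\Lambda_B$, so $B$ is an abelian subvariety of $X_\tau$. The matrix $\operatorname{Im}\tau$ is block diagonal. Hence the polarization induced on $B$ is the pull-back of that of $J$, and the complementary abelian subvariety $B''$ is isogenous to $X_{\tau''}$. For very general $\tau''$, the variety $B''$ is simple and is not an isogeny factor of $J$.

Suppose that $X_\tau=X_1\times X_2$ is a product of non-zero ppavs. As $B''$ occurs only once in $X_\tau$ up to isogeny, it lies in one factor, say $X_2$. Then $X_1\subset B$. The polarization of $J$ pulls back to a principal polarization on $X_1$, so it is principal on the image of $X_1$ in $J$. Since $J$ is irreducible, this image is $J$, and $X_1=B$. But the polarization of $B$ has degree $3$, a contradiction.

\emph{The variety $X_\tau$ is not a hyperelliptic Jacobian.} Let $E$ be the elliptic curve $y^2=t^3+1$, and let $\varphi\colon C\to E$ be the triple cover $t=x^3$. The homomorphism $\varphi^*\colon E\to J$ pulls the polarization back to one of degree $3$. We have $\eta=\varphi^*\eta_0$, where $\eta_0=(0,1)-\infty$ has order three. So the norm of $\eta$ is $3\eta_0=0$. The norm is dual to $\varphi^*$, hence the line bundle that defines the cover $B\to J$ becomes trivial on $E$. Thus $\varphi^*$ lifts to a homomorphism $E\to B\subset X_\tau$, which again induces a polarization of degree $3$.

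If $X_\tau$ were the Jacobian of a curve $C'$, the dual homomorphism would give a map $C'\to E$ of degree $3$. If $C'$ were hyperelliptic, the Castelnuovo--Severi inequality would yield
\[
g\leq3\cdot1+2\cdot0+(3-1)(2-1)=5,
\]
which is false.
\end{proof}

\begin{Remark}
For $g\geq10$ we have $(g-3)(g-4)/2>2g-1$. In this range the hyperelliptic components are not even the largest components of $\mathcal F_g$ that contain irreducible ppavs.
\end{Remark}

\begin{Remark}
Our results leave two cases open. We do not know whether \eqref{eq:F}, with $\theta(0)\neq0$, has irreducible non-hyperelliptic solutions for $g=5$ or $g=6$. Nor do we know whether it has non-hyperelliptic solutions, in any dimension, for which $X_\tau$ is simple. By Corollary~\ref{cor:main}, any such solution lies in a Hodge locus.
\end{Remark}

\end{document}
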